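\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{\!2}}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dir}{dir}
\setlist[enumerate]{label=\textup{(\alph*)}}

\title{Exact affine subspace statistics in $\F_2^n$ for even intersection sizes}
\author{Claude}
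\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\lambda^*(n,d,s)$ be the largest probability with which a uniformly random $d$-flat of $\F_2^n$ can meet a fixed set in exactly $s$ points, and let $\lambda^*(d,s)$ be its limit as $n\to\infty$. For $s=j2^k$ with $j$ odd and $k$ large, Chao, Xu and Zakharov determined $\lambda^*(d,s)$ up to an error of $O(2^{-3k/2})$.

We determine $\lambda^*(n,d,s)$ exactly for every even $s$ and all $n>d$, and we show that the extremal sets are precisely the unions of $j$ parallel flats of codimension $d-k$. In particular, $\lambda^*(d,j2^k)=\prod_{i=k+1}^d(1-2^{-i})$ for every $k\ge1$. This formula fails for $k=0$. For odd $s$ we lower the known upper bound from $1/2$ to $\sqrt2-1+O(2^{-d})$.
\end{abstract}

\maketitle

\section{Introduction}

How many $d$-flats (affine subspaces of dimension $d$) of $\F_2^n$ can meet one set in exactly $s$ points? For $n\ge d\ge1$, $1\le s\le 2^d$ and $A\subseteq\F_2^n$, write
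\[
\lambda^*(n,d,s,A):=\P\bigl[|F\cap A|=s\bigr],
\]
where $F$ is a uniformly random $d$-flat, and put
\[
\lambda^*(n,d,s):=\max_{A\subseteq\F_2^n}\lambda^*(n,d,s,A),\qquad
\lambda^*(d,s):=\lim_{n\to\infty}\lambda^*(n,d,s).
\]
Averaging over hyperplanes shows that $\lambda^*(n,d,s)$ does not increase with $n$, so the limit is well defined.

Xu \cite{Xu} introduced these quantities and asked for the exact values of $\lambda^*(d,s)$. They are the coordinate-free counterparts of the hypercube statistics of Alon, Axenovich and Goldwasser \cite{AAG}, which are in turn related to the edge statistics of graphs \cite{AHKT}.

The basic lower bound comes from a construction in \cite{AAG}, which was analyzed for flats in \cite{Xu}. Set
\[
c(n,d,k):=\prod_{t=d+1}^{n}\frac{2^t-2^{d-k}}{2^t-1}.
\]

\begin{proposition}\label{prop:lower}
Let $s=j2^k\le 2^d$ with $j$ odd. If $A\subseteq\F_2^n$ is a union of $j$ distinct parallel flats of codimension $d-k$, then $\lambda^*(n,d,s,A)=c(n,d,k)$.
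\end{proposition}

Xu \cite{Xu} proved that this construction is optimal when $s=2^{d-1}$ and when $n=d+1$, and that $1-\lambda^*(d,s)=\Theta(2^{-k})$ for fixed $k\ge1$ and large $d$. The best previous general bound is due to Chao, Xu and Zakharov \cite{CXZ}, who showed that
\begin{equation}\label{eq:cxz}
\lambda^*(d,j2^k)\le 1-\bigl(1-2^{-(d-k)}\bigr)2^{-k}+O(2^{-3k/2})
\end{equation}
for all sufficiently large $k$. This agrees with the construction up to the error term. Our main result removes the error term, covers every $k\ge1$, holds in every ambient dimension, and identifies the extremal sets.

\begin{theorem}\label{thm:main}
Let $n>d$ and $s=j2^k\le2^d$, where $j$ is odd and $k\ge1$. Then
\[
\lambda^*(n,d,s)=\prod_{t=d+1}^{n}\frac{2^t-2^{d-k}}{2^t-1},
\]
and a set attains the maximum if and only if it is a union of $j$ distinct parallel flats of codimension $d-k$. Consequently,
\[
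\lambda^*(d,s)=\prod_{i=k+1}^{d}\bigl(1-2^{-i}\bigr).
\]
\end{theorem}

For example, $\lambda^*(d,2)\to0.5775\ldots$ as $d\to\infty$.

The hypothesis $k\ge1$ is necessary. Indeed, it is shown in \cite{CXZ} that $\lambda^*(d,1)=(1-2^{-d})^{2^d-1}$, and this exceeds $\prod_{i=1}^d(1-2^{-i})$ for all $d\ge2$. We do not determine $\lambda^*(d,s)$ for the remaining odd $s$, but the first step of our argument improves the bound $\lambda^*(d,s)\le1/2$ from \cite{Xu}.

\begin{theorem}\label{thm:odd}
For every $d\ge1$ and every odd $s<2^d$,
\[
\lambda^*(d,s)\le\frac1{1+\sqrt{2-2^{1-d}}}=\sqrt2-1+O(2^{-d}).
\]
\end{theorem}

As in \cite{Xu,CXZ}, the proof of Theorem~\ref{thm:main} starts from the Fourier support of $A$ inside a $(d+1)$-flat. If $A$ does at least as well as the construction, then this support is nearly minimal in most $(d+1)$-flats, and there $\one_A$ is a polynomial of degree $d-k$ over $\F_2$. We pass from this local statement to a global polynomial close to $\one_A$, using an explicit form of the Reed--Muller test of Bhattacharyya, Kopparty, Schoenebeck, Sudan and Zuckerman \cite{BKSSZ}. The top-degree part of this polynomial turns out to be a product of linear forms, and these forms give the direction of the parallel flats. Finally, we show that any deviation from this structure loses more flats than it gains.

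\subsection{Paper Organization}
Section~\ref{sec:prelim} contains the construction and four auxiliary lemmas. Theorem~\ref{thm:main} is proved in Section~\ref{sec:even}, and Theorem~\ref{thm:odd} in Section~\ref{sec:odd}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $V=\F_2^n$, and random objects are uniform unless stated otherwise. The direction of a flat $F=x+U$ is $\dir(F)=U$. The dual of a vector space $H$ is $\widehat H$, and $U^\perp\le\widehat H$ is the annihilator of $U\le H$. We write $\qbinom{n}{d}$ for the number of $d$-dimensional subspaces of $\F_2^n$.

\subsection{The lower-bound construction}

To prove Proposition~\ref{prop:lower}, put $m=d-k$ and write $A=\pi^{-1}(S)$, where $\pi:V\to\F_2^m$ is linear and surjective and $|S|=j$. If $\pi$ maps a $d$-flat $F$ onto $\F_2^m$, then $|F\cap A|=j2^k$. Otherwise $|F\cap A|$ is divisible by $2^{k+1}$, so it is not $s$.

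Now generate $\dir(F)$ by passing from $V$ to a random linear hyperplane $n-d$ times. If $\pi$ is surjective on a $t$-dimensional space, then it is surjective on all but $2^m-1$ of its $2^t-1$ linear hyperplanes. So $\pi(F)=\F_2^m$ with probability $c(n,d,k)$, as claimed.

We record that for $k\ge1$,
\begin{equation}\label{eq:47}
c(n,d,k)\ge\prod_{i\ge2}(1-2^{-i})\ge\frac34\cdot\frac78\cdot\frac78>\frac47.
\end{equation}

\subsection{Fourier support and low-degree polynomials}

Let $H$ be a $t$-dimensional space over $\F_2$. We view functions $H\to\F_2$ as multilinear polynomials, and the \emph{weight} of a function is the size of its support. A function has degree less than $r$ if and only if it sums to zero on every $r$-flat. If $\deg f\le m$, then
\[
\omega(v_1,\dots,v_m):=\sum_{y\in\F_2^m}f\Bigl(x+\sum_iy_iv_i\Bigr)
\]
is an alternating $m$-linear form that does not depend on $x$. We call it the \emph{top form} of $f$. It vanishes exactly when $\deg f<m$, and the top form of $f|_F$ is $\omega|_{\dir(F)}$ for every flat $F$.

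We need the following classical facts about Reed--Muller codes. Put
\[
\tau_m:=\max\{3\cdot2^{m-1},4\}\le2^{m+1}.
\]

\begin{theorem}[{\cite[Chapters 13 and 15]{MS}, \cite{KT}}]\label{thm:rm}
Let $1\le m\le t$, and let $P$ be a nonzero polynomial of degree at most $t-m$ on $\F_2^t$. Then $P$ has weight at least $2^m$. If its weight is less than $\tau_m$, then $P$ is the indicator function of an $m$-flat.
\end{theorem}

The second assertion holds because the words of minimum weight are flats, all weights are even, and by Kasami and Tokura \cite{KT} every weight below $2^{m+1}$ has the form $2^{m+1}-2^i$.

For $f:H\to\R$ let $\widehat f(\xi)=\E_{x\in H}f(x)(-1)^{\xi(x)}$. For $U\le H$, $x\in H$ and $\zeta\in\widehat H$, Poisson summation reads
\begin{equation}\label{eq:poisson}
\sum_{y\in x+U}f(y)(-1)^{\zeta(y)}=|U|\sum_{\xi\in U^\perp}\widehat f(\zeta+\xi)(-1)^{\xi(x)}.
\end{equation}

Part (a) of the next lemma is the bound that \cite{Xu,CXZ} derive from the Bose--Burton theorem. For related links between Fourier sparsity, denominators of Fourier coefficients and degree, see \cite{BC,GOSSW}.

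\begin{lemma}\label{lem:support}
Let $S\subseteq H$ have size $j2^{t-m}$, where $j$ is odd and $1\le m\le t$. Let $T=\supp\widehat{\one_S}$.
\begin{enumerate}
\item We have $|T|\ge2^m$.
\item If $|T|<2^{m+1}$, then $\one_S$ has degree exactly $m$ over $\F_2$.
\item If $|T|<\tau_m$, then the top form of $\one_S$ is $\gamma_1\wedge\dots\wedge\gamma_m$, where $\gamma_1,\dots,\gamma_m\in\widehat H$ are independent and their span lies in $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f=\one_S$, and let $\ell$ be the least integer for which $2^\ell\widehat f$ is integer valued. Since $\widehat f(0)=j2^{-m}$, we have $m\le\ell\le t$. The function $P:=2^\ell\widehat f\bmod2$ on $\widehat H$ is nonzero and supported in $T$. By \eqref{eq:poisson} with $x=0$ and $\dim U=\ell-1$, it sums to zero on every $(t-\ell+1)$-flat. Hence $\deg P\le t-\ell$, and Theorem~\ref{thm:rm} gives $|T|\ge2^\ell$. This proves (a).

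If $|T|<2^{m+1}$, then $\ell=m$, and $\deg P=t-m$ exactly by Theorem~\ref{thm:rm}. Now \eqref{eq:poisson} with $\zeta=0$ shows that every $(m+1)$-flat meets $S$ in an even number of points, and that
\begin{equation}\label{eq:parity}
|S\cap(x+U)|\equiv\sum_{\xi\in U^\perp}P(\xi)\pmod2\qquad\text{if }\dim U=m.
\end{equation}
The top form of $P$ is nonzero, so the right side is odd for some $U$. This proves (b).

If $|T|<\tau_m$, then $P=\one_\Gamma$ for an $m$-flat $\Gamma\subseteq T$. As $P(0)=1$, this flat is a subspace. Let $\gamma_1,\dots,\gamma_m$ be a basis of it. The right side of \eqref{eq:parity} is odd exactly when $\Gamma\cap U^\perp=\{0\}$, that is, when $\gamma_1\wedge\dots\wedge\gamma_m$ is nonzero on $U$. This proves (c).
\end{proof}

\subsection{Counting odd flats}

For $f:V\to\F_2$, let $\rho_r(f)$ be the fraction of $r$-flats on which $f$ has sum $1$. We begin with two observations. First,
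\begin{equation}\label{eq:codim1}
\rho_r(f)\in\Bigl\{0,\ \frac12,\ \frac{2^r}{2^{r+1}-1}\Bigr\}\qquad\text{if }n=r+1.
\end{equation}
Indeed, if $\sum_xf(x)=1$, then exactly one of any two complementary hyperplanes has sum $1$. Otherwise both level sets of $\xi$ have sum $\sum_xf(x)\xi(x)$, which is linear in $\xi$.

Second, let $D\subseteq V$, let $F$ be a random $r$-flat, and put $N=|F\cap D|$ and $\delta=2^{r-n}|D|$. Then
\begin{equation}\label{eq:moments}
\E[N\mid\dir(F)]=\delta,\qquad \E[N(N-1)]\le\delta(\delta-2^{r-n}),\qquad \one_{N=1}\ge N-N(N-1).
\end{equation}
So if $f$ differs from a polynomial of degree less than $r$ exactly on $D$, then
\begin{equation}\label{eq:close}
\rho_r(f)\ge\P[N=1]\ge\delta(1-\delta+2^{r-n}).
\end{equation}

The next lemma is a version of the main theorem of \cite{BKSSZ} with a good explicit constant, which we need for small $k$. The induction on $n$ and the gluing of polynomials along hyperplanes are taken from \cite{BKSSZ}. The gain comes from weighting each hyperplane by how close $f$ is to a polynomial on it.

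\begin{lemma}\label{lem:test}
Let $1\le r<n$ and $M=2^{n-r}$. For $f:V\to\F_2$, let $\Delta(f)$ be the least number of points at which $f$ differs from a polynomial of degree less than $r$, and let $e=\min\{\Delta(f),M/2\}$. Then
\[
\rho_r(f)\ge\frac{e(M+1-e)}{M^2}.
\]
\end{lemma}

\begin{proof}
If $\Delta(f)\le M/2$, this is \eqref{eq:close}. So assume that $\Delta(f)>M/2$. We show by induction on $n$ that $\rho_r(f)\ge\frac14+\frac1{2M}$. The case $M=2$ follows from \eqref{eq:codim1}, so let $M\ge4$.

For an affine hyperplane $H$, define the integer $z_H=\max\{M/4-\Delta(f|_H),0\}$. Applying the lemma to each $f|_H$ and averaging gives
\[
\rho_r(f)\ge\frac14+\frac1M-\frac4{M^2}\,\E_H[z_H(z_H+1)].
\]
It therefore suffices to prove that $\E_H[z_H(z_H+1)]\le M/8$.

Call $H$ \emph{close} if $z_H>0$. If the linear parts of the equations of the close hyperplanes span a space of dimension at most $r$, then at most a $1/M$ fraction of the hyperplanes are close. Since $z_H(z_H+1)\le M^2/8$, we are done in this case. Otherwise, after an affine change of coordinates, the hyperplanes $H_i=\{x_i=0\}$ are close for $1\le i\le r+1$.

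For each close $H$, let $f_H$ be a polynomial of degree less than $r$ nearest to $f|_H$. If $H$ and $H'$ are close and not parallel, then $f_H$ and $f_{H'}$ differ at fewer than $M/2$ points of $H\cap H'$. By Theorem~\ref{thm:rm}, they agree on $H\cap H'$. In particular, a monomial involving neither $x_i$ nor $x_{i'}$ has the same coefficient in $f_{H_i}$ and $f_{H_{i'}}$. Hence there is a polynomial $f_0$ on $V$ of degree less than $r$ that restricts to $f_{H_i}$ on each $H_i$.

Let $H$ be any close hyperplane. Some $r$ of $x_1,\dots,x_{r+1}$ form an independent set together with the linear part of the equation of $H$. The polynomial $f_0|_H-f_H$ vanishes wherever one of these $r$ coordinates does, so its weight is at most $M/2$. By Theorem~\ref{thm:rm} it is zero.

Let $D=\{x:f(x)\ne f_0(x)\}$, so $|D|>M/2$, and put $Y_H=|D|/2-|D\cap H|$. Complementary hyperplanes have opposite values of $Y_H$, and Parseval's identity gives $\E Y_H^2\le|D|/4$. If $H$ is close, then $|D\cap H|=M/4-z_H$, and so
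\[
Y_H=z_H+\frac M4\Bigl(\frac{2|D|}M-1\Bigr)\ge\frac{2|D|}M\,z_H.
\]
Therefore
\[
\E[z_H(z_H+1)]\le2\,\E z_H^2\le2\cdot\frac{M^2}{4|D|^2}\cdot\frac{|D|}8\le\frac M8.\qedhere
\]
\end{proof}

\subsection{Alternating forms}

An alternating $m$-form is \emph{decomposable} if it is a wedge product of $m$ linear forms. We count the zero form as decomposable. For an $m$-form $\omega\ne0$, let $Z(\omega)$ be the subspace $\{\xi:\xi\wedge\omega=0\}$. Its nonzero elements are the $\xi$ for which $\omega$ vanishes on $\ker\xi$. The wedge product of a basis of $Z(\omega)$ divides $\omega$. Thus $\dim Z(\omega)\le m$, and $\dim Z(\omega)\le m-2$ if $\omega$ is not decomposable. Recall also that every $m$-form on a space of dimension at most $m+1$ is decomposable.

Part (b) below is the binary case of the lower bound on the second smallest weight of a Grassmann code, due to Datta and Dutta \cite{DD}; see also \cite{KS}. Since we need part (a) as well, we prove both.

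\begin{lemma}\label{lem:forms}
Let $\omega$ be an alternating $m$-form on $V$ that is not decomposable.
\begin{enumerate}
\item There are at most $2^{m+2}-1$ linear hyperplanes on which $\omega$ is decomposable.
\item The restriction of $\omega$ to a random $(m+1)$-dimensional subspace is nonzero with probability at least $\frac54c(n,m+1,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Xi$ be the set of nonzero $\xi\in\widehat V$ for which $\omega|_{\ker\xi}$ is decomposable. For a subspace $Y$ with basis $e_1,\dots,e_m$ and $\omega|_Y\ne0$, define
\[
\omega^Y:=\gamma_1\wedge\dots\wedge\gamma_m,\qquad\text{where }\gamma_i(v)=\omega(e_1,\dots,e_{i-1},v,e_{i+1},\dots,e_m).
\]
This operation leaves a decomposable form unchanged, and it commutes with restriction to subspaces containing $Y$. Hence
\begin{equation}\label{eq:agree}
\omega\text{ and }\omega^Y\text{ agree on }\ker\xi\quad\text{whenever }\xi\in\Xi\text{ and }Y\le\ker\xi.
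\end{equation}

For (a), we may assume that $\Xi$ contains $m+3$ independent elements. Extend them to a basis of $\widehat V$. Any monomial of $\omega$ in this basis omits three of these elements, say $\xi_1,\xi_2,\xi_3$. So $\omega$ is nonzero on an $m$-dimensional subspace $Y$ on which $\xi_1,\xi_2,\xi_3$ all vanish. Let $\omega'=\omega^Y$, let $\Gamma=Z(\omega')$ be the span of its factors, and let $\psi=\omega-\omega'\ne0$. Then $\xi_1,\xi_2,\xi_3$ are independent modulo $\Gamma$, and they lie in $Z(\psi)$ by \eqref{eq:agree}.

Take any $\xi\in\Xi\setminus\Gamma$. After relabeling, $\xi,\xi_1,\xi_2$ are independent modulo $\Gamma$. So they all vanish on some $m$-dimensional subspace $Y'$ with $\omega'|_{Y'}\ne0$. Since $\xi_1\wedge\xi_2$ divides $\psi$, the form $\psi$ vanishes whenever $m-1$ of its arguments lie in $Y'$. Thus $\omega|_{Y'}\ne0$ and $\omega^{Y'}=(\omega')^{Y'}=\omega'$. Now \eqref{eq:agree} gives $\xi\in Z(\psi)$. We conclude that $\Xi\subseteq\Gamma\cup Z(\psi)$, so $|\Xi|<2^{m+1}$. This proves (a).

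For (b), let $\alpha$ be the probability in question and write $c_n=c(n,m+1,1)$. By the proof of Proposition~\ref{prop:lower}, $c_n$ is the corresponding probability for a nonzero decomposable form. We use induction on $n$, the statement being vacuous for $n\le m+1$. Averaging over linear hyperplanes and using (a),
\[
\frac{(2^n-1)\alpha}{c_{n-1}}\ge\frac54(2^n-1)-\frac14|\Xi|-\bigl(|Z(\omega)|-1\bigr)
\ge\frac54(2^n-1)-\frac{2^{m+2}-1}4-(2^{m-2}-1)=\frac54(2^n-2^m).
\]
Hence $\alpha\ge\frac54c_n$.
\end{proof}

\subsection{Pairs of parallel flats}\label{sec:pairs}

The following notation is used in both main proofs. Fix $n>d$, $A\subseteq V$ and $s=j2^k<2^d$ with $j$ odd and $k\ge0$. Put
\[
m=d-k\ge1,\qquad \mu=1-2^{d-n},\qquad \theta=\frac{2^m-1}{2^{d+1}-1}<2^{-k-1},\qquad g=\one_A-j2^{-m}.
\]
A flat $F$ is \emph{good} if $g(F):=\sum_{x\in F}g(x)$ is zero, and \emph{bad} otherwise. Thus a $d$-flat is good when it has $s$ points of $A$, and a $(d+1)$-flat is good when it has $2s$.

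Let $T_F\subseteq\widehat{\dir(F)}$ be the Fourier support of $\one_A|_F$, which does not depend on the choice of an origin in $F$. A nonzero $\xi$ lies in $T_F$ exactly when its two level sets in $F$ contain different numbers of points of $A$.

Choose a random $d$-dimensional subspace $U$ and a random ordered pair $(F,F')$ of distinct cosets of $U$. Then $W=F\cup F'$ is a random $(d+1)$-flat, and $F$ is a random hyperplane of $W$. Let $\eps=\eps(U)$ be the fraction of cosets of $U$ that are bad, and define
\[
q=\P[F\text{ bad}]=\E\eps,\qquad w=\P[W\text{ bad}],\qquad b=\P[W\text{ good},\ F\text{ bad}].
\]

\begin{lemma}\label{lem:pairs}
The following hold.
\begin{enumerate}
\item $\P[W\text{ good},\ F\text{ bad}\mid U]\le\eps^2/(2\mu)$.
\item $\P[F\text{ and }F'\text{ good}\mid U]=(1-\eps)(1-\eps/\mu)$.
\item $\displaystyle b=\E\Bigl[\one_{W\text{ good}}\cdot\frac{|T_W|-1}{2^{d+1}-1}\Bigr]\ge\theta(1-w)$.
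\item $2b\le q/\mu$ and $w+3b\le(1+\mu)q/\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eps_+$ and $\eps_-$ be the fractions of cosets of $U$ on which the sum of $g$ is positive and negative. The event in (a) forces $g(F)$ and $g(F')$ to be nonzero and of opposite signs. This has probability $2\eps_+\eps_-/\mu\le\eps^2/(2\mu)$. Part (b) is a direct count.

If $W$ is good, then its bad hyperplanes are the level sets of the nonzero elements of $T_W$. Together with Lemma~\ref{lem:support}(a), this gives (c).

The event that $F$ or $F'$ is bad has probability $w+b$. So (b) gives $w+b=\E[(1+\mu)\eps-\eps^2]/\mu$. By (a) we have $2b\le\E[\eps^2]/\mu$, and (d) follows.
\end{proof}

\section{The even $s$ case}\label{sec:even}

Theorem~\ref{thm:main} follows quickly from the next proposition.

\begin{proposition}\label{prop:rigid}
Let $n>d$ and $s=j2^k<2^d$, where $j$ is odd and $k\ge1$. If $\lambda^*(n,d,s,A)\ge c(n,d,k)$, then $A$ is a union of $j$ distinct parallel flats of codimension $d-k$.
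\end{proposition}

\begin{proof}
We use the notation of Section~\ref{sec:pairs}, and write $c=c(n,d,k)$ and $a=n-d$. By hypothesis,
\[
q\le1-c\le1-\prod_{i=0}^{a-1}(1-2^{-i}\theta).
\]
The first three elementary symmetric functions of the numbers $2^{-i}\theta$, $0\le i<a$, are
\[
2\theta\mu,\qquad \tfrac43\theta^2\mu(2\mu-1),\qquad \tfrac8{21}\theta^3\mu(2\mu-1)(4\mu-3).
\]
Since $\theta<1/4$ and $1/2\le\mu<1$, the Bonferroni inequalities give
\begin{equation}\label{eq:q}
\frac q\mu\le\frac{1-c}\mu\le2\theta-\frac{26}{21}(2\mu-1)\theta^2.
\end{equation}

We first show that most $(d+1)$-flats have nearly minimal Fourier support.

\begin{definition}
A $(d+1)$-flat $W$ is \emph{regular} if it is good and $|T_W|<\tau_m$.
\end{definition}

\begin{claim}\label{claim:regular}
The fraction $\nu$ of $(d+1)$-flats that are regular is at least $13/21$. If $m=1$, then $\nu\ge3/4$.
\end{claim}

\begin{proof}
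Suppose first that $k=1$, so that $d+1=m+2$. Since $3(\tau_m-1)\ge2^{m+2}-1$, Lemma~\ref{lem:pairs}(c) gives $w+3b\ge(1-\nu)+3\theta\nu$. On the other hand, Lemma~\ref{lem:pairs}(d) and \eqref{eq:q} give
\[
w+3b\le(1+\mu)\Bigl(2\theta-\frac{26}{21}(2\mu-1)\theta^2\Bigr)\le4\theta-\frac{52}{21}\theta^2,
\]
because the middle expression increases with $\mu\in[1/2,1]$ when $\theta\le1/4$. Hence
\[
1-\nu\le\theta\cdot\frac{1-\frac{52}{21}\theta}{1-3\theta}\le\frac{32}{21}\theta.
\]
This is less than $8/21$. If $m=1$, then $\theta=1/7$, and it is less than $1/4$.

Now let $k\ge2$, so that $\theta<1/8$. Since $\tau_m-1\ge\frac32(2^m-1)$, Lemma~\ref{lem:pairs}(c) gives $b\ge\theta\nu+\frac32\theta(1-\nu-w)$. By Lemma~\ref{lem:pairs}(d) and \eqref{eq:q}, we have $b\le\theta$ and $w\le4\theta-3b$. Therefore
\[
1-\nu\le\frac{2b}\theta+3w-2\le\Bigl(\frac2\theta-9\Bigr)b+12\theta-2\le3\theta.
\]
This is less than $3/8<8/21$. If $m=1$, then $\theta\le1/15$, and it is at most $1/5$.
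\end{proof}

Next we approximate $\one_A$ by a single polynomial.

\begin{claim}\label{claim:poly}
There is a polynomial $f_0:V\to\F_2$ of degree at most $m$ such that the set $D=\{x:f_0(x)\ne\one_A(x)\}$ satisfies $\delta:=2^{d-n}|D|<2/7$.
\end{claim}

\begin{proof}
Let $m+1\le t\le d$. By Lemma~\ref{lem:support}(b), every $t$-flat inside a regular $(d+1)$-flat meets $A$ in an even number of points. Inside any other $(d+1)$-flat, the fraction of $t$-flats with odd intersection is at most $2^t/(2^{t+1}-1)$, by \eqref{eq:codim1} and averaging. We have $t\ge2$, and $t\ge3$ unless $m=1$. So Claim~\ref{claim:regular} yields
\begin{equation}\label{eq:rho}
\rho_t(\one_A)\le\max\Bigl\{\frac8{15}\cdot\frac8{21},\ \frac47\cdot\frac14\Bigr\}=\frac{64}{315}<\frac27\cdot\frac57.
\end{equation}

Let $f_0$ be a polynomial of degree at most $m$ nearest to $\one_A$, and put $\delta_t=2^{t-n}|D|$. Lemma~\ref{lem:test} with $r=m+1$ and \eqref{eq:rho} give $\delta_{m+1}<2/7$. Suppose that $\delta_{t-1}<2/7$ for some $m+1<t\le d$. Then $\delta_t<4/7$, and $\delta_t(1-\delta_t)<\frac27\cdot\frac57$ by \eqref{eq:close} and \eqref{eq:rho}. Hence $\delta_t<2/7$. By induction, $\delta=\delta_d<2/7$.
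\end{proof}

Let $\omega$ be the top form of $f_0$, an alternating $m$-form on $V$.

\begin{claim}\label{claim:decomposable}
The form $\omega$ is nonzero and decomposable.
\end{claim}

\begin{proof}
If $W$ is regular, then $\one_D|_W$ has degree at most $m$. By Theorem~\ref{thm:rm}, either $W\cap D$ is empty or it has at least $2^{k+1}\ge4$ points. By \eqref{eq:moments}, a random $W$ has $|W\cap D|\ge4$ with probability at most $(2\delta)^2/12<4/147$. Thus, with probability at least
\[
\frac{13}{21}-\frac4{147}=\frac{29}{49},
\]
the flat $W$ is regular and disjoint from $D$. For such a $W$, Lemma~\ref{lem:support}(c) shows that $\omega|_{\dir(W)}$ is nonzero and decomposable, and that the span of its factors lies in $T_W$. In particular, $\omega\ne0$. Suppose for a contradiction that $\omega$ is not decomposable.

Let $k\ge2$. Generate $\dir(W)$ by repeatedly passing to a random linear hyperplane. By Lemma~\ref{lem:forms}(a) and \eqref{eq:47}, the form $\omega|_{\dir(W)}$ fails to be decomposable with probability at least
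\[
\prod_{t=d+2}^n(1-2^{m+2-t})\ge\prod_{i\ge2}(1-2^{-i})>\frac47.
\]
This is impossible, since $29/49+4/7>1$.

Let $k=1$, so that $d=m+1$. If $W$ is regular and disjoint from $D$, then the span of the factors of $\omega|_{\dir(W)}$ has $2^m-1$ nonzero elements. Their level sets are bad hyperplanes of $W$, and $\omega$ vanishes on the directions of these hyperplanes. By Lemma~\ref{lem:pairs}(a),
\[
\frac{29}{49}\theta\le\P[W\text{ good},\ F\text{ bad},\ \omega|_U=0]\le\frac1{2\mu}\P[\omega|_U=0].
\]
Lemma~\ref{lem:forms}(b) gives $\P[\omega|_U\ne0]\ge\frac54c$. So $\frac{58}{49}\theta\mu+\frac54c\le1$, and \eqref{eq:q} implies that
\[
\frac14\le\frac54(1-c)-\frac{58}{49}\theta\mu\le\frac43\theta\mu-\frac32\theta^2\mu(2\mu-1).
\]
The right side increases in both variables on $0\le\theta\le1/4$, $1/2\le\mu\le1$. It is therefore at most $\frac13-\frac3{32}<\frac14$, a contradiction.
\end{proof}

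Write $\omega=\gamma_1\wedge\dots\wedge\gamma_m$, and let
\[
\pi=(\gamma_1,\dots,\gamma_m):V\to\F_2^m,\qquad K=\ker\pi.
\]
We will show that $A$ is a union of cosets of $K$. The \emph{corank} of a subspace $U$, or of a flat with direction $U$, is $m-\dim\pi(U)$. The corank of a $d$-flat takes the values $0\le r\le R:=\min\{m,a\}$. Let $p_r$ be the fraction of $d$-flats of corank $r$, so that $p_0=c$.

A $d$-dimensional subspace $U$ of corank $r$ is determined by the $(k+r)$-dimensional space $U\cap K$, the space $\pi(U)$, and a linear map $\pi(U)\to K/(U\cap K)$. There are thus $2^{(a-r)(m-r)}\qbinom{a+k}{k+r}\qbinom mr$ such subspaces. For $1\le r\le R$, it follows that
\begin{equation}\label{eq:ratio}
\frac{p_r}{p_{r-1}}=\frac{2(1-2^{r-1-a})(1-2^{r-1-m})}{(2^{k+r}-1)(2^r-1)}\le\frac{2(1-2^{r-1-a})}{(2^{k+r}-1)(2^r-1)}.
\end{equation}

Let $\sigma_0$ be the probability that a random $d$-flat of corank $0$ is bad. For $1\le r\le R$, choose a random $d$-flat $F$ of corank $r$ and a random functional $\xi$ on $\dir(F)$ that does not vanish identically on $\dir(F)\cap K$, and let $\sigma_r=\P[\xi\in T_F]$. All the $\sigma_r$ are zero for the construction. The next two claims show that the good flats of positive corank are paid for by the bad flats of corank $0$.

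\begin{claim}\label{claim:gain}
Let $1\le r\le R$, and let $F$ be a random $d$-flat of corank $r$. Then
\[
\P[F\text{ good},\ |F\cap D|\le1]\le\frac{2^{k+r}-1}{2^{r+1}-1}\,\sigma_r.
\]
\end{claim}

\begin{proof}
Suppose that $F$ is good and $|F\cap D|\le1$. Since $\deg f_0<d$ and $s$ is even, $|F\cap D|$ is even, so $F\cap D$ is empty. As $r\ge1$, the form $\omega$ vanishes on $\dir(F)$. Hence $\one_A|_F=f_0|_F$ has degree less than $m$, and Lemma~\ref{lem:support}(b) gives $|T_F|\ge2^{m+1}$.

Exactly $2^{m-r}$ functionals on $\dir(F)$ vanish on $\dir(F)\cap K$. So, given such an $F$, the probability that $\xi\in T_F$ is at least
\[
\frac{2^{m+1}-2^{m-r}}{2^d-2^{m-r}}=\frac{2^{r+1}-1}{2^{k+r}-1}.\qedhere
\]
\end{proof}

\begin{claim}\label{claim:cs}
For $1\le r\le R$, we have $(1-2^{r-1-a})\,\sigma_r\le\sigma_{r-1}$.
\end{claim}

\begin{proof}
Choose a random $(d-1)$-dimensional subspace $U$ of corank $r$, and let $L=U+K$. Then $L$ has codimension $r$, and $|L/U|=2^{a+1-r}$. Choose $x\in V$, $v\in L\setminus U$ and $v'\in V\setminus L$ at random, and put
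\[
Q=x+U+\Span(v),\qquad Q'=x+U+\Span(v').
\]
These are $d$-flats of coranks $r$ and $r-1$. If $r=1$, set $\xi=0$. If $r\ge2$, choose a random $\xi\in\widehat V$ that does not vanish identically on $U\cap K$. Define
\[
G(y)=\sum_{z\in y+U}g(z)(-1)^{\xi(z)}.
\]
We assert that
\begin{equation}\label{eq:sigma}
\sigma_r=\P[G(x)\ne G(x+v)],\qquad \sigma_{r-1}=\P[G(x)\ne-G(x+v')].
\end{equation}

To see this, consider the group of invertible affine maps of $V$ whose linear part preserves $K$. It acts transitively on the $d$-flats $F$ of a given corank. It also acts transitively on the pairs consisting of such an $F$ and a functional on $\dir(F)$ that is not identically zero on $\dir(F)\cap K$. Our sampling is invariant under this group, so all flats and pairs below are uniformly distributed.

If $r=1$, the first identity comes from $Q$ and the functional on $\dir(Q)$ with kernel $U$. The second holds because $g(Q')=G(x)+G(x+v')$. If $r\ge2$, we pair $Q$ and $Q'$ with the restrictions of $\xi$. This gives the second identity, and also $\sigma_r=\P[G(x)\ne-G(x+v)]$. Now add to $\xi$ a functional that vanishes on $U$ and equals $1$ at $v$. This preserves the distribution of $\xi$ and reverses the sign of exactly one of $G(x)$ and $G(x+v)$. The first identity follows.

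Condition on $U$ and $\xi$. For a coset $C$ of $L$ and $t\in\R$, let $\beta_C(t)$ be the fraction of $y\in C$ with $G(y)=t$. The points $x$ and $x+v'$ are independent random points of two distinct random cosets $C$ and $C'$. By the Cauchy--Schwarz inequality,
\[
\P[G(x)=-G(x+v')]=\E_{C\ne C'}\sum_t\beta_C(t)\beta_{C'}(-t)\le\E_C\sum_t\beta_C(t)^2=\P[G(x)=G(x+v_0)],
\]
where $v_0$ is a random element of $L$. The function $G$ is invariant under translation by $U$, and $v_0\notin U$ with probability $1-2^{r-1-a}$. Taking complements, averaging over $U$ and $\xi$, and using \eqref{eq:sigma} proves the claim.
\end{proof}

It remains to compare the gain with the loss. Put $y_r=\frac{2^{k+r}-1}{2^{r+1}-1}p_r\sigma_r$ for $1\le r\le R$. By \eqref{eq:ratio} and Claim~\ref{claim:cs}, we have $y_1\le\frac23c\sigma_0$ and
\[
y_r\le\frac{2y_{r-1}}{(2^{r+1}-1)(2^{k+r-1}-1)}\le\frac2{21}y_{r-1}\qquad(r\ge2).
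\]
Hence $\sum_ry_r\le\frac{14}{19}c\sigma_0\le\frac34c\sigma_0$.

Let $F$ be a random $d$-flat and $N=|F\cap D|$. Let $S_0$ and $S_1$ be the contributions to $\E[N(N-1)]$ of the flats of corank $0$ and of positive corank. By \eqref{eq:moments}, $S_0+S_1\le\delta^2$. The flats of positive corank with $N\ge2$ have total probability at most $S_1/2$. So the hypothesis and Claim~\ref{claim:gain} give
\[
c\le\lambda^*(n,d,s,A)\le c(1-\sigma_0)+\frac34c\sigma_0+\frac12S_1,
\]
that is, $c\sigma_0\le2S_1$. On the other hand, a $d$-flat with $N=1$ meets $A$ in an odd number of points and is therefore bad. By \eqref{eq:moments},
\[
c\sigma_0\ge\P[F\text{ has corank }0,\ N=1]\ge c\delta-S_0.
\]
Together these give $c\delta\le S_0+2S_1\le2\delta^2$. But $2\delta<4/7<c$ by Claim~\ref{claim:poly} and \eqref{eq:47}. Thus $\delta=0$, whence $S_1=0$ and $\sigma_0=0$. In other words, every $d$-flat of corank $0$ is good.

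Finally, let $\xi\in\widehat V\setminus K^\perp$. Then $\pi$ is surjective on $\ker\xi$, and $\dim\ker\xi\ge d$. So $\ker\xi$ contains a $d$-dimensional subspace of corank $0$. Both level sets of $\xi$ are then disjoint unions of good flats, and $\widehat g(\xi)=0$. It follows that $g$ is constant on the cosets of $K$, so $A=\pi^{-1}(S)$ for some $S\subseteq\F_2^m$. A $d$-flat of corank $0$ contains $|S|2^k$ points of $A$, and hence $|S|=j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $s=2^d$, then $c(n,d,k)=1$, and only $A=V$ contains every $d$-flat. If $s<2^d$, Propositions~\ref{prop:lower} and~\ref{prop:rigid} give both the maximum and the sets attaining it. Letting $n\to\infty$,
\[
\lambda^*(d,s)=\prod_{t>d}\frac{1-2^{-(t-d+k)}}{1-2^{-t}}=\prod_{i=k+1}^d(1-2^{-i}).\qedhere
\]
\end{proof}

\section{The odd $s$ case}\label{sec:odd}

Here we only need Lemma~\ref{lem:pairs}, with $k=0$ and $m=d$.

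\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Fix $d$ and $s$. The $o(1)$ terms below tend to zero as $n\to\infty$, uniformly in $A$. Let $p=\lambda^*(n,d,s,A)=\E[1-\eps]$ and
\[
\kappa=\frac{2\theta}{1-\theta}=2-2^{1-d}\ge1.
\]
A good $W$ has either two good halves or two bad halves. So Lemma~\ref{lem:pairs}(b) gives
\[
1-w=b+\E[(1-\eps)^2]+o(1).
\]
Substituting this into Lemma~\ref{lem:pairs}(c), and then using Lemma~\ref{lem:pairs}(a), we get
\[
\kappa\,\E[(1-\eps)^2]\le2b+o(1)\le\E[\eps^2]+o(1)=1-2p+\E[(1-\eps)^2]+o(1).
\]
Since $\kappa\ge1$ and $\E[(1-\eps)^2]\ge p^2$, this implies $\kappa p^2\le(1-p)^2+o(1)$. Maximizing over $A$ and letting $n\to\infty$ yields $\lambda^*(d,s)\le1/(1+\sqrt\kappa)$.
\end{proof}

\end{document}
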